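\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\qb}{\bar q}
\newcommand{\pb}{\bar p}
\newcommand{\ov}{\overline}

\title{The general solution of the boundary bootstrap equations\\ in affine Toda field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the affine Toda field theory related to any simple Lie algebra of rank $\ell$, we determine all diagonal reflection amplitudes, rational in $e^\theta$, which obey unitarity, crossing and the boundary bootstrap equations. They are obtained from one seed by multiplication with finitely many members of $\ell$ one-parameter families. We construct a universal seed which contains exactly one block for each block of the bulk amplitude, and give the powers of these blocks in closed form. For simply laced algebras this formula replaces the existing tables and proves their observed relation to the Kac labels. We evaluate it explicitly for all non-simply laced algebras.
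\end{abstract}

\section{Introduction}

The bootstrap approach reduces the computation of scattering amplitudes in an integrable quantum field theory to a set of functional equations. For a single model one can often find a solution by trial. For a family of models labelled by Lie algebras one wants more: a formula in which the algebra enters only as data, and the assurance that no solution has been missed.

For affine Toda field theory (ATFT) on the full line such formulae were found in \cite{Dorey,FOl} for simply laced algebras and in \cite{Oota,FKS} in general. The equations for the half-line were formulated in \cite{FK1,GZ}, and solutions for particular algebras followed in \cite{FK2,Sasaki,CDRS,Kim1,Kim2,Gand}. Kim and Yoon \cite{KY} expressed one simply laced solution in terms of Coxeter orbits. Fateev and Onofri conjectured amplitudes with fewer singularities for the simply laced algebras \cite{Fateev,FO1} and the non-simply laced classical series \cite{FO2}. Dorey, Lishman, Rim and Tateo \cite{DLRT} tabulated the minimal solutions for the coupling independent parts of the $ADE$ S-matrices and extended them to one-parameter families.

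The only formula known to us which covers all simple Lie algebras is due to Castro-Alvaredo and Fring \cite{CF}. They introduced $\ell$ combined boundary bootstrap equations and found one solution $\tilde R$ of them. Three questions remained open. First, no general argument related the combined equations to the elementary ones. Second, the set of all solutions was not determined. Third, $\tilde R$ has many more singularities than crossing requires. A smaller solution was derived from it for simply laced algebras only, in terms of sets of integers $\hat{\mathcal X}_i$ found case by case. These sets were observed to be empty when the Kac label $n_i$ equals one.

Here we answer all three questions. We prove that the combined and the elementary equations are equivalent, and we find their general solution (\ref{general}). We also construct the universal seed (\ref{seed}), (\ref{mu}), which has one block per bulk block for every simple Lie algebra. To our knowledge neither the completeness of any family of solutions nor a case independent formula for such a seed has been established before, even in the simply laced case.

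The paper is arranged as follows. Section 2 fixes the notation and the equations. In section 3 we linearize the equations, solve them completely and construct the seed. Section 4 evaluates the seed for the individual algebras. In section 5 we locate the earlier solutions within the general one and discuss the strong-weak duality. Section 6 contains our conclusions. Three technical steps are proved in the appendix.

\section{Scattering theory in the presence of a boundary}

We follow the conventions of \cite{FKS,CF}. Let $I$ be the incidence matrix of a simple Lie algebra of rank $\ell$. The integers $t_i$ are the squared lengths of the simple roots in units of the shortest one, and $I_{ij}t_j=I_{ji}t_i$. We denote the Coxeter number by $h$, and the dual Coxeter number times $\max t_i$ by $H$. For an effective coupling $0<B<2$ we put
\begin{equation}
\vartheta_h=\frac{2-B}{2h},\quad \vartheta_H=\frac{B}{2H},\quad
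q=e^{\vartheta_ht},\quad \qb=e^{\vartheta_Ht},\quad \Omega=q^h\qb^H=e^t .
\end{equation}
With $[n]_q=(q^n-q^{-n})/(q-q^{-1})$, the deformed Cartan matrix is
\begin{equation}
K_{ij}(t)=(q\qb^{t_i}+q^{-1}\qb^{-t_i})\delta_{ij}-[I_{ij}]_{\qb}.
\end{equation}
It commutes with the charge conjugation matrix $C_{ij}=\delta_{\bar\imath j}$, and $K_{ij}[t_j]_{\qb}$ is symmetric. Regard $q,\qb$ as independent and expand $K^{-1}=\sum_{x\geq1}c(x)q^x$, with $c_{ij}(x)=\sum_y c_{ij}(x,y)\qb^y$. Then
\begin{equation}
P:=(1+\Omega C)K^{-1}=\sum_{x=1}^{h-1}c(x)q^x,\qquad
c_{ij}(x,y)\in\mathbb Z_{\geq0}\ \text{ for }x<h. \label{P}
\end{equation}
This property underlies \cite{Oota,FKS}. A proof for all algebras is given in \cite{FM}.

Let $a_{x,y}=x\vartheta_h+y\vartheta_H$. In terms of the blocks
\begin{equation}
(a)_\theta=\frac{\sinh\frac12(\theta+i\pi a)}{\sinh\frac12(\theta-i\pi a)},\qquad
\{x,y\}_\theta=\frac{(a_{x-1,y-1})_\theta\,(a_{x+1,y+1})_\theta}{(a_{x-1,y+1})_\theta\,(a_{x+1,y-1})_\theta},
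\end{equation}
the bulk S-matrix reads \cite{Oota,FKS}
\begin{equation}
S_{ij}(\theta)=\prod_{x=1}^{h-1}\prod_{y=1}^{H-1}\{x,y\}_\theta^{m_{ij}(x,y)},\qquad
\sum_y m_{ij}(x,y)\qb^y=c_{ij}(x)[t_j]_{\qb}. \label{S}
\end{equation}
A fusing $i+j\to k$ with shifts $a,b\in\mathbb Z\vartheta_h+\mathbb Z\vartheta_H$ is a relation
\begin{equation}
S_{kl}(\theta)=S_{il}(\theta+i\pi a)S_{jl}(\theta+i\pi b) \label{bulkboot}
\end{equation}
valid for all $l$ and all $B$. This is equivalent to the fusing rule in terms of Coxeter orbits \cite{FKS}. The reflection amplitudes have to satisfy unitarity and crossing,
\begin{equation}
R_i(\theta)R_i(-\theta)=1,\qquad R_i(\theta)R_{\bar\imath}(\theta+i\pi)=S_{ii}(2\theta), \label{cu}
\end{equation}
and for every fusing the elementary boundary bootstrap equation
\begin{equation}
R_k(\theta)=R_i(\theta+i\pi a)R_j(\theta+i\pi b)S_{ij}(2\theta+i\pi(a+b)). \label{boot}
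\end{equation}
By a \emph{solution} we mean a set of $\ell$ functions obeying (\ref{cu}) and (\ref{boot}), each rational in $e^\theta$ with a finite non-zero limit for $\theta\to+\infty$. This class contains all finite products of blocks $(a)_\theta$ with complex $a$.

\section{Solutions of the boundary bootstrap equations}

\subsection{Bulk theory}

Shifts of the rapidity may leave the domain of convergence of an integral representation. We therefore work directly with zeros and poles. Let $\A$ be the ring of finite sums $f(t)=\sum_a n_ae^{at}$ with $a\in\mathbb C$ and $n_a\in\mathbb Z$. It has no zero divisors. We write $f^*(t)=f(-t)$, $\check f(t)=f(t/2)$ and
\begin{equation}
\langle f\rangle_\theta=\prod_a\left(1-e^{-\theta-i\pi a}\right)^{n_a}.
\end{equation}
Each function in our class is of the form $\kappa\langle f\rangle$. The constant $\kappa$ is its limit at $+\infty$, and $f$ is fixed up to multiples of $1-\Omega^2$. Congruence modulo $1-\Omega^2$ is denoted by $\equiv$. The quotient is the free abelian group on $\mathbb C/2\mathbb Z$, so $2f\equiv0$ implies $f\equiv 0$. From the definition we have
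\begin{gather}
\langle f\rangle_{\theta+i\pi a}=\langle e^{at}f\rangle_\theta,\qquad
\langle f\rangle_{2\theta}=\langle(1+\Omega)\check f\rangle_\theta,\qquad
\prod_a(a)_\theta^{n_a}=e^{i\pi f'(0)}\langle f-f^*\rangle_\theta, \label{rules}\\
\langle f\rangle_{-\theta}=e^{-i\pi f'(0)}\langle f^*\rangle_\theta\qquad\text{if }f(0)=0. \label{minus}
\end{gather}
Since $K^*=K$, equation (\ref{P}) gives $P^*=\Omega^{-1}CP$. Hence the matrix
\begin{equation}
N:=(1-\Omega^2)K^{-1}=(1-\Omega C)P=P-\Omega^2P^* \label{N}
\end{equation}
has entries in $\A$ and obeys $N^*\equiv-N$. With $d_j=(q-q^{-1})(\qb^{t_j}-\qb^{-t_j})$, formula (\ref{S}) becomes $S_{ij}=\langle N_{ij}d_j\rangle$. It follows that
\begin{equation}
S_{ij}(2\theta)=\langle\sigma_{ij}\rangle_\theta,\qquad
\sigma_{ij}=(1+\Omega)\check N_{ij}\check d_j=(1-\Omega^2)\check K^{-1}_{ij}\check d_j. \label{sigma}
\end{equation}
The matrix $\sigma$ is symmetric and satisfies $\check K\sigma\equiv0$.

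Let $e_i$ be the unit row vectors and $L=\A^\ell K$ the module generated by the rows of $K$. To the fusing (\ref{bulkboot}) we associate the vector $v=e^{at}e_i+e^{bt}e_j-e_k$. Then (\ref{bulkboot}) says that $(vN)_l\,d_l\equiv0$ for all $l$.

For irrational $B$ the element $d_l$ is not a zero divisor modulo $1-\Omega^2$, because a non-zero finite sum cannot be invariant under a shift of infinite order. Thus $vN=(1-\Omega^2)\gamma$, that is $v=\gamma K$. Terms of $\gamma$ with exponents outside $\mathbb Z\vartheta_h+\mathbb Z\vartheta_H$ decouple from this equation and vanish. So $\gamma$ is a Laurent polynomial in $q,\qb$, and $v=\gamma K$ holds for every $B$. Conversely, every three-term vector of this form yields (\ref{bulkboot}), since $KN\equiv0$.\footnote{For simply laced algebras a related description of the fusing rule by $q$-characters is given in \cite{YZ}.}

The crossing vectors $e_i+\Omega e_{\bar\imath}$ are the rows of $PK$, so they also lie in $L$. We show in appendix A.1 that \emph{the fusing and crossing vectors generate $L$.}

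\subsection{Theory with a boundary}

A vector $v=\sum_ne^{a_nt}e_{i_n}$ describes a cluster of particles with rapidities $\theta+i\pi a_n$. Its reflection amplitude is
\begin{equation}
R_v(\theta)=\prod_nR_{i_n}(\theta+i\pi a_n)\prod_{n<m}S_{i_ni_m}(2\theta+i\pi(a_n+a_m)).
\end{equation}
Three kinds of equations have the form $R_v=R_w$ with $v-w\in L$:
\begin{itemize}
\item the elementary equation (\ref{boot}), with $v=e^{at}e_i+e^{bt}e_j$ and $w=e_k$;
\item crossing, with $v=e_i+\Omega e_{\bar\imath}$ and $w=0$, because $S_{i\bar\imath}(2\theta+i\pi)=S_{ii}(2\theta)^{-1}$;
\item the combined equations of \cite{CF}, with $v=K_{ii}e_i$ and $w=\sum_j[I_{ij}]_{\qb}\,e_j$, for which $v-w$ is the $i$-th row of $K$.
\end{itemize}
We write
\begin{equation}
R_i=\kappa_i\langle r_i\rangle,\qquad z_i=2r_i-\sigma_{ii}.
\end{equation}
The quantity $z_i$ encodes $R_i(\theta)^2/S_{ii}(2\theta)$, the square of the function which Kim and Yoon \cite{KY} used to remove $S$ from (\ref{boot}). By (\ref{rules}) and (\ref{sigma}),
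\begin{equation}
R_v=\prod_i\kappa_i^{v_i(0)}\,\langle r_v\rangle,\qquad 2r_v=v\cdot z+\check v\,\sigma\,\check v^T .
\end{equation}
If $v-w=\gamma K$, the quadratic terms agree, since
\begin{equation}
\check v\sigma\check v^T-\check w\sigma\check w^T=\check\gamma\,\check K\sigma\,(\check v+\check w)^T\equiv0 .
\end{equation}
So with $s=v-w\in L$, the equation $R_v=R_w$ is equivalent to $s\cdot z\equiv0$ together with $\prod_i\kappa_i^{s_i(0)}=1$. The vectors $s$ which fulfil these two conditions form an $\A$-module. Any two generating sets of $L$ therefore give equivalent systems, and we obtain our first result.

\emph{The crossing and elementary bootstrap equations together are equivalent to the $\ell$ combined equations, and both are equivalent to the linear system}
\begin{equation}
Kz\equiv0,\qquad \prod_j\kappa_j^{K_{ij}(0)}=1\quad(1\leq i\leq\ell). \label{linear}
\end{equation}

\subsection{The general solution}

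For $\xi\in\mathbb C$ we define
\begin{equation}
F_{ij}(\theta,\xi)=\prod_{x=1}^{h-1}\prod_y\big[(a_{x,y}+\xi)_\theta\,(a_{x,y}-\xi)_\theta\big]^{c_{ij}(x,y)} . \label{F}
\end{equation}
For simply laced algebras these are the one-parameter factors of \cite{DLRT}, with $C=h\xi$ in the notation used there. They are the only ambiguities that exist.

\emph{For every simple Lie algebra and every $0<B<2$, let $R_i$ be one solution, for instance the seed (\ref{seed}) below. Then the solutions of (\ref{cu}) and (\ref{boot}) are precisely the finite products}
\begin{equation}
R_i(\theta)\prod_{n}F_{ij_n}(\theta,\xi_n),\qquad j_n\in\{1,\dots,\ell\},\quad \xi_n\in\mathbb C. \label{general}
\end{equation}

To prove this, we start from Sasaki's observation \cite{Sasaki} that the ratio of two solutions obeys homogeneous equations. By (\ref{linear}), $R_iZ_i$ with $Z_i=\kappa_i\langle f_i\rangle$ is a solution if and only if
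\begin{equation}
Kf\equiv0,\qquad \prod_j\kappa_j^{K_{ij}(0)}=1,\qquad Z_i(\theta)Z_i(-\theta)=1. \label{hom}
\end{equation}
Differentiating (\ref{N}) at $t=0$ gives $P'(0)=P(0)-K(0)^{-1}$, and $P(0)$ is an integer matrix. For a column vector $\nu\in\A^\ell$ with components $\nu_j=\sum_\xi n_{j,\xi}e^{\xi t}$, the last rule in (\ref{rules}) then yields
\begin{equation}
F^\nu_i:=\prod_{j,\xi}F_{ij}(\theta,\xi)^{n_{j,\xi}}
=e^{-2\pi i[K(0)^{-1}\nu(0)]_i}\,\big\langle[N(\nu+\nu^*)]_i\big\rangle . \label{Fnu}
\end{equation}
The right hand side satisfies the first two conditions in (\ref{hom}). The third holds for any product of blocks. Moreover, $N(1+\Omega C)\equiv0$ and $K(0)^{-1}(1+C)=P(0)$ give
\begin{equation}
F_{ij}(\theta,\xi)^{-1}=F_{i\bar\jmath}(\theta,\xi+1).
\end{equation}
So negative powers are not needed, and it remains to show that every $Z$ obeying (\ref{hom}) equals some $F^\nu$.

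The first condition means $Kf=(1-\Omega^2)u$ with $u\in\A^\ell$, that is $f=Nu$. We are free to change $u$ by any $Kg$ with $g\in\A^\ell$, as this changes $f$ by a multiple of $1-\Omega^2$. We have $f(0)=0$ and $f'(0)=-2K(0)^{-1}u(0)$. By (\ref{minus}), unitarity therefore amounts to
\begin{equation}
N(u-u^*)\equiv0,\qquad \kappa_i^2=e^{-2\pi i[K(0)^{-1}u(0)]_i}. \label{unit}
\end{equation}
The first relation gives $u-u^*=Kw$ with $w\in\A^\ell$. As $K$ is even in $t$, $w$ is odd, so $w=g-g^*$ for some $g\in\A^\ell$. After replacing $u$ by $u-Kg$ we may assume that $u$ is even.

The second condition in (\ref{hom}) says that $\kappa_i=e^{-2\pi i[K(0)^{-1}n]_i}$ for some $n\in\mathbb Z^\ell$. Comparison with (\ref{unit}) shows that $u(0)=2n+K(0)k$ with $k\in\mathbb Z^\ell$. We replace $u$ by $u-Kk$, which is still even and now has $u(0)=2n$. The coefficients of $e^{at}$ and $e^{-at}$ in $u$ are equal, so the coefficient of $e^{0}$ must be an even integer in each component. Hence $u=\nu+\nu^*$ with $\nu(0)=n$. By (\ref{Fnu}) this gives $Z=F^\nu$, including the constants, and (\ref{general}) is proved.

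\subsection{The seed as a product of blocks and as an integral}

As in the simply laced constructions \cite{FK2,CDRS,DLRT}, we split each bulk block into two halves,
\begin{equation}
W^+_{x,y}(\theta)=\frac{(\frac12a_{x-1,y-1})_\theta\,(1+\frac12a_{x+1,y+1})_\theta}{(\frac12a_{x-1,y+1})_\theta\,(1+\frac12a_{x+1,y-1})_\theta},\qquad
W^-_{x,y}(\theta)=W^+_{x,y}(\theta+i\pi).
\end{equation}
They satisfy $W^+_{x,y}W^-_{x,y}=\{x,y\}_{2\theta}$. The difficulty is to choose one half of every block in $S_{ii}(2\theta)$ in such a way that all bootstrap equations hold. For a Laurent polynomial $f(\qb)$ with integer coefficients let
\begin{equation}
\Lambda^\pm f=\tfrac12\left[f(\qb)^2\pm f(\qb^2)\right],
\end{equation}
which again has integer coefficients. For $1\leq2k+1\leq h-1$, and with $c(0)=0$, we define integers $\mu_i^\pm$ by
\begin{equation}
\sum_y\mu^\pm_i(2k+1,y)\,\qb^y=\sum_{j=1}^\ell[t_j]_{\qb}\left(\qb^{-t_j}\Lambda^\pm c_{ij}(k+1)-\qb^{t_j}\Lambda^\pm c_{ij}(k)\right). \label{mu}
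\end{equation}
For even $x$ we set $\mu^\pm_i(x,y)=0$.

\emph{For every simple Lie algebra the amplitudes}
\begin{equation}
R_i(\theta)=\prod_{x=1}^{h-1}\prod_y W^+_{x,y}(\theta)^{\mu_i^+(x,y)}\,W^-_{x,y}(\theta)^{\mu_i^-(x,y)} \label{seed}
\end{equation}
\emph{solve (\ref{cu}) and (\ref{boot}). They contain exactly one half of each bulk block, that is}
\begin{equation}
\mu_i^+(x,y)+\mu_i^-(x,y)=m_{ii}(x,y),\qquad \mu_i^\pm(x,y)\geq0. \label{half}
\end{equation}

The sum rule in (\ref{half}) is proved in appendix A.2 and the positivity in appendix A.3. Here we use the sum rule to verify the equations. Let $p=q^{1/2}$, $\pb=\qb^{1/2}$ and $M^\pm=\sum\mu^\pm_i(x,y)p^x\pb^y$. The product (\ref{seed}) is unitary, and (\ref{rules}) shows that it equals $\langle r_i\rangle$ with
\begin{equation}
r_i=g-\Omega^2g^*,\qquad g=(\pb-\pb^{-1})\left[(\Omega p-p^{-1})M^++(p-\Omega p^{-1})M^-\right]. \label{g}
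\end{equation}
There is no constant factor, because $g'(0)=0$. In terms of $D=M^++M^-$ and $T=M^+-M^-$ this reads
\begin{equation}
2r_i=(\pb-\pb^{-1})\left[(1+\Omega)(p-p^{-1})(D-\Omega D^*)-(1-\Omega)(p+p^{-1})(T-\Omega T^*)\right]. \label{twor}
\end{equation}
The sum rule gives $D=\check P_{ii}[t_i]_{\pb}$. By (\ref{N}) and (\ref{sigma}), the first term in (\ref{twor}) is therefore $\sigma_{ii}$. For the second term consider
\begin{equation}
E=\sum_jP_{ij}\,[t_j]_{\pb}\,(p^{-1}\pb^{-t_j}-p\,\pb^{t_j}). \label{E}
\end{equation}
It contains only odd powers $p^x$ with $1\leq x\leq2h-1$. By (\ref{mu}), its part with $x<h$ is exactly $T$. From $P^*=\Omega^{-1}PC$ we get $E=-\Omega E^*$, which relates the powers $x$ and $2h-x$. A term with $x=h$ requires odd $h$. This happens only for $A_{2n}$, where $E$ depends on $p\pb$ alone and the same relation makes that term vanish. Hence $E=T-\Omega T^*$.

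Using $N=P(1-\Omega C)$ and $t_{\bar\jmath}=t_j$, we conclude that
\begin{equation}
z_i=2r_i-\sigma_{ii}=(Nu)_i,\qquad
u_j=8\cosh\frac{\vartheta_ht}{2}\,\sinh\frac{t_j\vartheta_Ht}{2}\,\sinh\frac{(\vartheta_h+t_j\vartheta_H)t}{2}. \label{u}
\end{equation}
Then $Kz=(1-\Omega^2)u\equiv0$. So (\ref{linear}) holds and (\ref{seed}) is a solution.

For real $\theta>0$ and $0\leq a\leq2$, the block $-(a)_\theta$ is given by the integral below with kernel $2\sinh[(1-a)t]/\sinh t$. Equation (\ref{g}) thus shows that the seed has the kernel $2r_i/(1-\Omega^2)$, that is
\begin{equation}
R_i(\theta)=\exp\int_0^\infty\frac{dt}{t}\,\rho_i(t)\sinh\frac{\theta t}{i\pi},\qquad
\rho_i(t)=K^{-1}_{ii}(t/2)\,d_i(t/2)+\sum_jK^{-1}_{ij}(t)\,u_j(t). \label{rho}
\end{equation}

\section{The seed case-by-case}

The input for (\ref{mu}) is generated by the recursion (\ref{rec}) of the appendix. Only the values $c(x)$ with $x\leq h/2$ are needed.

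\subsection{Simply laced algebras}

Here $c(x)$ is $\qb^x$ times an integer matrix, which in this subsection we also call $c(x)$. It obeys $c(x+1)=c(x)I-c(x-1)$ with $c(0)=0$ and $c(1)=1$. Only $y=x$ occurs, and (\ref{mu}) reduces to
\begin{equation}
\mu_i^-(2k+1)=\sum_j\left[\binom{c_{ij}(k+1)}{2}-\binom{c_{ij}(k)}{2}\right],\qquad \mu_i^+(x)=c_{ii}(x)-\mu_i^-(x). \label{ade}
\end{equation}
For the trivalent node of $E_6$, for instance, the sums $\sum_j\binom{c_{ij}(k)}{2}$ for $k=1,\dots,6$ are $0,0,1,2,3,3$. So $\mu^-_i(x)=1$ for $x=5,7,9$ and vanishes otherwise, in agreement with the tables in \cite{CF,DLRT}. This amplitude has 12 blocks, whereas the corresponding one of $\tilde R$ has 42.

The sum over $k$ in (\ref{ade}) telescopes. Hence $\mu_i^-$ vanishes identically if and only if $c_{ij}(k)\leq1$ for all $j$ and all $k\leq h/2$. The relation $c_{ij}(h-k)=c_{i\bar\jmath}(k)$, which follows from $P^*=\Omega^{-1}PC$, extends this condition to all $k<h$. The non-zero values of $c_{ij}(k)$ in this range are the non-zero coefficients of the simple root $\alpha_i$ in the positive roots \cite{Dorey,FOl}. Their maximum is the Kac label $n_i$. Therefore
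\begin{equation}
\mu_i^-(x)=0\ \text{ for all }x\quad\Longleftrightarrow\quad n_i=1. \label{kac}
\end{equation}

For these algebras the seed also has the least possible number of poles. Let $\deg$ count the poles per period $2\pi i$. For any solution $R'$, crossing implies $\deg R'_i+\deg R'_{\bar\imath}\geq2\deg S_{ii}$. If $i=\bar\imath$, then (\ref{cu}) near $\theta=-i\pi/2$ and $S_{ii}(\pm i\pi)=-1$ force $R'_i$ to have odd order at $\pm i\pi/2$. These zeros and poles cancel in the crossing relation, so that in general
\begin{equation}
\deg R'_i+\deg R'_{\bar\imath}\geq2(\deg S_{ii}+\delta_{i\bar\imath}). \label{bound}
\end{equation}
Suppose $S_{ii}$ has $n$ blocks. None of their factors cancel for $0<B<2$. The constant factor $(0)_\theta$ occurs once, and $(1)_\theta$ occurs $\delta_{i\bar\imath}$ times. So $\deg S_{ii}=4n-1-\delta_{i\bar\imath}$. By (\ref{half}) the seed has $n$ blocks, one of which is $W^+_{1,1}$ and contains $(0)_\theta$. Thus $\deg R_i\leq4n-1$, and the bound (\ref{bound}) is attained.

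In the non-simply laced case neighbouring bulk blocks cancel in part. There we claim (\ref{half}), but not that the number of poles is the least possible.

\subsection{$(B_\ell^{(1)},A_{2\ell-1}^{(2)})$-affine Toda field theory}

We have $h=2\ell$ and $H=4\ell-2$, and the node $\ell$ is short. Let $\chi_{ij}(x)=1$ if $|i-j|<x<i+j$ and $x+i+j$ is odd, and $\chi_{ij}(x)=0$ otherwise. For $x<h$ the recursion is solved by
\begin{equation}
c_{ij}(x)=\chi_{ij}(x)\qb^{2x}+\chi_{ij}(h-x)\qb^{2x-2}\quad(i<\ell),\qquad c_{\ell j}(x)=\chi_{\ell j}(x)\qb^{2x-1}.
\end{equation}
Only entries with two terms contribute to $\Lambda^-$. We find
\begin{align}
R_i&=\prod_{k=1}^iW^+_{2k-1,4k-3}\,W^+_{2k-1,4k-1}\,W^+_{h-2k+1,H-4k+1}\,W^-_{h-2k+1,H-4k+3}\qquad(i<\ell),\\
R_\ell&=\prod_{k=1}^\ell W^+_{2k-1,4k-3}.
\end{align}

\subsection{$(C_\ell^{(1)},D_{\ell+1}^{(2)})$-affine Toda field theory}

Now $h=2\ell$ and $H=2\ell+2$, and the node $\ell$ is long. From
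\begin{equation}
c_{ij}(x)=\chi_{ij}(x)\qb^{x}+\chi_{ij}(h-x)\qb^{x+2}\quad(j<\ell),\qquad c_{i\ell}(x)=\chi_{i\ell}(x)\qb^{x+1}
\end{equation}
we obtain, for all $1\leq i\leq\ell$,
\begin{equation}
R_i=\prod_{k=1}^iW^+_{2k-1,2k-1}\,W^{s_k}_{h-2k+1,H-2k+1},
\end{equation}
where $s_k$ is the sign of $(-1)^{i-k}$. The amplitude $R_1$, which determines the others by fusion, coincides with equation (71) of \cite{FO2} at $w_0=w_r=x/2$. This is the value assigned there to the Neumann condition of $C_\ell^{(1)}$.

\subsection{$(F_4^{(1)},E_6^{(2)})$-affine Toda field theory}

Here $h=12$, $H=18$ and $(t_1,t_2,t_3,t_4)=(2,2,1,1)$. We abbreviate $W^+_{x,y_1}W^-_{x,y_2}\cdots$ by $[x;y_1,\ov{y_2},\dots]$. Formula (\ref{mu}) gives
\begin{align}
R_1&=[1;1,3]\,[5;7,\ov9]\,[7;9,11]\,[11;15,\ov{17}],\\
R_2&=[1;1,3]\,[3;3,5,\ov5,7]\,[5;5,7,7,\ov7,9,\ov9]\,[7;9,\ov9,11,11,\ov{11},\ov{13}]\notag\\
&\quad\times[9;11,13,\ov{13},15]\,[11;15,\ov{17}],\\
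R_3&=[1;1]\,[3;3,5]\,[5;7,\ov7,9]\,[7;9,11,\ov{11}]\,[9;13,\ov{15}]\,[11;17],\\
R_4&=[1;1]\,[5;7]\,[7;11]\,[11;\ov{17}].
\end{align}
The last amplitude has 4 blocks, compared with 22 in \cite{CF}.

\subsection{$(G_2^{(1)},D_4^{(3)})$-affine Toda field theory}

With $h=6$, $H=12$ and $(t_1,t_2)=(1,3)$ we find
\begin{equation}
R_1=[1;1]\,[3;5,7]\,[5;\ov{11}],\qquad
R_2=[1;1,3,5]\,[3;3,5,\ov5,7,\ov7,\ov9]\,[5;7,9,11].
\end{equation}
We have not found the amplitudes of the last two subsections in the literature.

\section{Earlier solutions and the strong-weak duality}

The kernel of $\tilde R$ in \cite{CF} is a triple sum. It collapses to the form (\ref{rho}) as follows. Put $G_{kl}=\check K^{-1}_{kl}\check d_l$, which is symmetric.\footnote{The bulk kernel in \cite{CF} has to be read with the symmetrizer of the second index, as in (\ref{S}).} In our notation that kernel is $\sum_jK^{-1}_{ij}X_j$, with
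\begin{equation}
X_j=\sum_{k,l}[I_{jk}]_{\pb}[I_{jl}]_{\pb}G_{kl}-\sum_k[I_{jk}]_{\qb}G_{kk}-2G_{jj}.
\end{equation}
Since $[I_{jk}]_{\pb}=\check K_{jj}\delta_{jk}-\check K_{jk}$, the first sum equals $\check K_{jj}^2G_{jj}-\check K_{jj}\check d_j$. With $\check K_{jj}^2-2=K_{jj}$ we get $X_j=\sum_kK_{jk}G_{kk}-\check K_{jj}\check d_j$. So $\tilde R$ is given by (\ref{rho}) with $u_j$ replaced by $-\check K_{jj}\check d_j$.

By (\ref{Fnu}), multiplication with $F^\nu$ adds $2(\nu+\nu^*)$ to $u$. A shift of $\theta$ by $i\pi$ reverses the sign of $u$, because $\Omega\sigma\equiv\sigma$, $\Omega NC\equiv-N$ and $Cu=u$. Comparing the vectors $u$ we obtain
\begin{equation}
\tilde R_i(\theta)=R_i(\theta)\prod_j\frac{F_{ij}(\theta,\vartheta_h)}{F_{ij}(\theta,\vartheta_h+t_j\vartheta_H)},\qquad
\tilde R_i(\theta+i\pi)=R_i(\theta)\prod_j\frac{F_{ij}(\theta,0)}{F_{ij}(\theta,t_j\vartheta_H)}. \label{tilde}
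\end{equation}
In particular $\tilde R$ satisfies every elementary bootstrap equation, for every algebra.

Unlike $\tilde R$, the seed treats weak and strong coupling differently. It tends to 1 for $B\to0$. The solution
\begin{equation}
R^\vee_i(\theta)=R_i(\theta)\prod_j\frac{F_{ij}(\theta,\vartheta_h)}{F_{ij}(\theta,t_j\vartheta_H)},\qquad
u_j^\vee=8\sinh\frac{\vartheta_ht}{2}\,\cosh\frac{t_j\vartheta_Ht}{2}\,\sinh\frac{(\vartheta_h+t_j\vartheta_H)t}{2},
\end{equation}
tends to 1 for $B\to2$ instead. For simply laced algebras $R^\vee(\theta,B)=R(\theta,2-B)$, and
\begin{equation}
S_{ij}(\theta,B')=F_{ij}(\theta,1/h)\big/F_{ij}(\theta,(1-B')/h). \label{SF}
\end{equation}
Together with (\ref{tilde}) this identifies $R^\vee_i$ with the solution $\hat R_i=\tilde R_i\prod_jS_{ij}(\theta,1-B/2)$ of \cite{CF}.

To evaluate its kernel we use $E=T-\Omega T^*$, $T=D-2M^-$ and $D-\Omega D^*=(1-\Omega)\check K^{-1}_{ii}$. The result is
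\begin{equation}
\rho^\vee_i=\frac{4\sinh\frac{(2-B)t}{4h}}{\cosh\frac t2}
\left[\sinh\Big(\frac t2+\frac{Bt}{4h}\Big)K_{ii}^{-1}(t/2)-2\cosh\frac{Bt}{4h}\sum_x\mu_i^-(x)\sinh\frac{(h-x)t}{2h}\right].
\end{equation}
This is the expression in \cite{CF}, with the previously tabulated sets now determined: \emph{$\hat{\mathcal X}_i$ contains $h-x$ with the multiplicity $\mu_i^-(x)$ given by (\ref{ade}).} Equation (\ref{kac}) proves the relation to the Kac labels which was conjectured in \cite{Fateev,FO1} and observed in \cite{CF}.

For non-simply laced algebras the fusing angles depend on the coupling. The S-matrix at a second coupling $B'$ obeys the bootstrap equations with the angles of $B'$ rather than $B$, so the factor (\ref{SF}) has no direct analogue. The functions $F_{ij}$ take over its role.

Finally, $F_{ij}$ is even in $\xi$. The second relation in (\ref{tilde}) therefore gives $R_i(\theta)=\tilde R_i(\theta+i\pi)[1+O(B^2)]$ for real $\theta\neq0$. According to \cite{CF}, the amplitudes $\tilde R_i(\theta+i\pi)$ reproduce those which were compared with one-loop perturbation theory for the Neumann condition in \cite{KimCho,Kim2}. The seed passes the same comparisons. For $A_2$ it reduces to $W^+_{1,1}$, the Neumann amplitude of \cite{Gand}.

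\section{Conclusion}

We have solved the unitarity, crossing and boundary bootstrap equations completely, within the class of amplitudes rational in $e^\theta$, for the ATFT related to any simple Lie algebra. All solutions are given by (\ref{general}), and they can be generated from the seed (\ref{seed}). Its powers follow from the inverse deformed Cartan matrix through the single formula (\ref{mu}). As appendix A.3 shows, they count the even and odd elements of a preprojective algebra under reversal of paths.

The comparisons in sections 4 and 5 suggest that the seed describes the Neumann condition of the untwisted theory for every algebra. We have not proved this. Nor have we treated the self-dual series $A_{2n}^{(2)}$ or the closure of the bootstrap on boundary bound states. For the algebras considered here, however, the assignment of amplitudes to boundary conditions is now a finite problem: a boundary state with diagonal reflection in our class is specified by a list of pairs $(j_n,\xi_n)$.

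\appendix
\section{Appendix: Generators of $L$ and properties of $\mu^\pm$}

\subsection{Fusing and crossing vectors generate $L$}

Let $K_k$ be the $k$-th row of $K$. We single out one node $o$. It is the last node for $A_\ell$, the trivalent node for $D_\ell$ and $E_\ell$, and otherwise the long node adjacent to a short one. Removing $o$ leaves chains, which we call arms.

Number the nodes of an arm as $1,\dots,m$, starting from its free end, and let $m+1$ stand for $o$. Along the arm $t_k$ is constant. With $Q=q\qb^{t_1}$ and $e_0=0$, its rows are $K_k=[2]_Qe_k-e_{k-1}-e_{k+1}$. The three-term vectors
\begin{equation}
\varphi_k=Qe_k+Q^{-k}e_1-e_{k+1},\qquad 1\leq k\leq m,
\end{equation}
satisfy $\varphi_1=K_1$ and $\varphi_k=K_k+Q^{-1}\varphi_{k-1}$. So they are fusing vectors. Taken over all arms, they generate the same module $L'$ as the rows other than $K_o$.

Modulo $L'$ we have $e_k=[k]_Qe_1$ for $k\leq m+1$. We denote the vector $e_1$ of an arm by $f$, and use $Q^{\pm1}[m+1]_Q-[m]_Q=Q^{\pm(m+1)}$. The remaining row $K_o$ then becomes, modulo $L'$,
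\begin{equation}
\begin{array}{ll}
A_\ell:& Q^{-\ell}(f+\Omega e_o),\\[2pt]
D_\ell,\ E_\ell:& Q^{m+1}f+Q^{-m'-1}f'-e_n,\\[2pt]
B_\ell,\ F_4:& (Q^{m+1}\qb+Q^{-m-1}\qb^{-1})f-e_n,\\[2pt]
C_\ell:& Q^{-\ell}\qb^{-1}(1+\Omega)f,\\[2pt]
G_2:& (Q^2\qb^2+Q^{-2}\qb^{-2})f-f.
\end{array}
\end{equation}
In the second line $(m,f)$ and $(m',f')$ belong to two of the arms, and $n$ is the neighbour of $o$ on the third. In the last three lines we used the short arm, and $n$ is the long neighbour of $o$. Each entry is a fusing vector or a monomial times a crossing vector. Together with $L'$ it generates $K_o$, and hence all of $L$.

\subsection{The sum rule}

Let $\tau=\mathrm{diag}(\qb^{t_i})$ and $J_{ij}=[I_{ij}]_{\qb}$. The equations $K^{-1}K=KK^{-1}=1$ give $c(0)=0$, $c(1)=\tau$ and, for $x\geq1$,
\begin{equation}
c(x+1)\tau^{-1}+c(x-1)\tau=c(x)J,\qquad \tau^{-1}c(x+1)+\tau c(x-1)=Jc(x). \label{rec}
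\end{equation}
Define $Y(k,l)=c(k+1)\tau^{-1}c(l+1)-c(k)\tau c(l)$. Applying the first relation to $c(k+2)$ and the second to $c(l-1)$, we find $Y(k+1,l-1)=Y(k,l)$. Hence $Y(k,k)=Y(2k,0)=c(2k+1)$. We take the diagonal entry and use $c_{ji}[t_i]_{\qb}=c_{ij}[t_j]_{\qb}$ to obtain
\begin{equation}
c_{ii}(2k+1)[t_i]_{\qb}=\sum_j[t_j]_{\qb}\left(\qb^{-t_j}c_{ij}(k+1)^2-\qb^{t_j}c_{ij}(k)^2\right). \label{square}
\end{equation}
Since $\Lambda^+f+\Lambda^-f=f^2$, this is the sum rule for odd $x$. For even $x$ we have $c_{ii}(x)=0$, because the Dynkin diagram is bipartite.

\subsection{Positivity}

We use the generalized preprojective algebra $\Pi$ of Geiss, Leclerc and Schr\"oer \cite{GLS}. It is the complex algebra of paths on the Dynkin diagram, with a loop $\varepsilon_i$ at each node and an arrow $b_{ij}$ for each ordered pair of neighbours, subject to
\begin{equation}
\varepsilon_i^{t_i}=0,\qquad \varepsilon_i^{I_{ij}}b_{ij}=b_{ij}\varepsilon_j^{I_{ji}},\qquad
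\omega_i:=\sum_j\sum_{s=0}^{I_{ij}-1}\varepsilon_i^s\,b_{ij}b_{ji}\,\varepsilon_i^{I_{ij}-1-s}=0. \label{Pi}
\end{equation}
The signs which usually appear in $\omega_i$ drop out when every node is chosen to be a source or a sink. Let $A_j=\mathbb C[\varepsilon_j]/(\varepsilon_j^{t_j})$, and let $V_{ij}(n)$ be the span of the paths with $n$ arrows, left end $i$ and right end $j$.

We need one known fact. \emph{For $0\leq n\leq h-2$, the space $V_{ij}(n)$ is a free right $A_j$-module of rank $c_{ij}(n+1)|_{\qb=1}$.} Freeness is shown in \cite[\S11]{GLS}. The rank is given by the bigraded form of Theorem A in \cite{FM}, applied to the Cartan matrix $2-I$, for which our $\Pi$ is the algebra called $\Pi(1)$ there.

We assign weight 2 to each loop and weight $\min(t_i,t_j)$ to $b_{ij}$. Between a long and a short node the second relation in (\ref{Pi}) follows from the first. All other relations are homogeneous, and $\omega_i$ has weight $2t_i$. So $\Pi$ is graded by weight, which we record by powers of $\qb$.

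Without the relations $\omega_i$, the algebra is the tensor algebra of the bimodules $U_{jl}=A_jb_{jl}A_l$. The right $A_l$-module $U_{jl}$ is free with basis $\varepsilon_j^sb_{jl}$, $0\leq s<I_{jl}$, so its graded rank is $\qb^{t_j}[I_{jl}]_{\qb}$. In the tensor algebra $\omega_j$ commutes with $\varepsilon_j$. Cutting a path before its last arrow, or in the middle, therefore gives exact sequences
\begin{gather}
V_{il}(n-1)\longrightarrow\bigoplus_jV_{ij}(n)\otimes_{A_j}U_{jl}\longrightarrow V_{il}(n+1)\longrightarrow0, \label{seq1}\\
\bigoplus_jV_{ij}(k-1)\otimes_{A_j}V_{ji}(k-1)\longrightarrow\bigoplus_jV_{ij}(k)\otimes_{A_j}V_{ji}(k)\longrightarrow V_{ii}(2k)\longrightarrow0. \label{seq2}
\end{gather}
In both, the first map inserts the relation $\omega$ across the cut. This is the only position at which it has not yet been imposed.

Reversal of paths, which fixes $\varepsilon_i$ and exchanges $b_{ij}$ with $b_{ji}$, preserves the relations (\ref{Pi}). It is therefore an anti-automorphism of $\Pi$ \cite{FM}, and it identifies $V_{ji}(n)$ with $V_{ij}(n)$. We can now count dimensions for $n+1\leq h-2$ and $2k\leq h-2$. By (\ref{rec}) and (\ref{square}) at $\qb=1$, the dimension of the middle term of each sequence is the sum of the two outer ones. So both first maps are injective.

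The graded ranks $\gamma_{ij}(n)$ of $V_{ij}(n)$ start with $\gamma(0)=1$ and $\gamma(1)=\tau J$. By (\ref{seq1}) they satisfy $\gamma(n+1)=\gamma(n)\tau J-\gamma(n-1)\tau^2$. Comparison with (\ref{rec}) gives
\begin{equation}
\gamma_{ij}(n)=\qb^{-t_j}c_{ij}(n+1).
\end{equation}

Reversal fixes $\omega_j$, so it commutes with the maps in (\ref{seq2}). On $V_{ij}(k)\otimes_{A_j}V_{ji}(k)$ it acts by exchanging the two factors. The eigenspaces with eigenvalues $\pm1$ are thus the symmetric and the exterior square of a free $A_j$-module. As $A_j$ has graded dimension $\qb^{t_j-1}[t_j]_{\qb}$, their graded dimensions are
\begin{equation}
\qb^{t_j-1}[t_j]_{\qb}\,\Lambda^\pm\gamma_{ij}(k)=\qb^{-1}[t_j]_{\qb}\,\qb^{-t_j}\Lambda^\pm c_{ij}(k+1).
\end{equation}
The left term of (\ref{seq2}) is treated in the same way, with an additional weight $2t_j$ from $\omega_j$. It contributes $\qb^{-1}[t_j]_{\qb}\,\qb^{t_j}\Lambda^\pm c_{ij}(k)$. The difference, summed over $j$, is $\qb^{-1}$ times the right hand side of (\ref{mu}). For $k=0$ the same follows directly from $V_{ii}(0)=A_i$.

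Hence \emph{$\mu_i^\pm(x,y)$ is the dimension of the $\pm1$ eigenspace of reversal on the part of $V_{ii}(x-1)$ of weight $y-1$.} In particular it is non-negative, which completes the proof of (\ref{half}).

\begin{thebibliography}{99}

\bibitem{Dorey} P.~Dorey, Root systems and purely elastic S matrices, Nucl. Phys. {\bf B358}, 654 (1991).

\bibitem{FOl} A.~Fring and D.~I.~Olive, The fusing rule and the scattering matrix of affine Toda theory, Nucl. Phys. {\bf B379}, 429 (1992).

\bibitem{Oota} T.~Oota, q-deformed Coxeter element in non-simply laced affine Toda field theories, Nucl. Phys. {\bf B504}, 738 (1997).

\bibitem{FKS} A.~Fring, C.~Korff and B.~J.~Schulz, On the universal representation of the scattering matrix of affine Toda field theory, Nucl. Phys. {\bf B567}, 409 (2000).

\bibitem{FK1} A.~Fring and R.~K\"oberle, Factorized scattering in the presence of reflecting boundaries, Nucl. Phys. {\bf B421}, 159 (1994).

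\bibitem{GZ} S.~Ghoshal and A.~B.~Zamolodchikov, Boundary S matrix and boundary state in two-dimensional integrable quantum field theory, Int. J. Mod. Phys. {\bf A9}, 3841 (1994).

\bibitem{FK2} A.~Fring and R.~K\"oberle, Affine Toda field theory in the presence of reflecting boundaries, Nucl. Phys. {\bf B419}, 647 (1994).

\bibitem{Sasaki} R.~Sasaki, Reflection bootstrap equations for Toda field theory, hep-th/9311027.

\bibitem{CDRS} E.~Corrigan, P.~E.~Dorey, R.~H.~Rietdijk and R.~Sasaki, Affine Toda field theory on a half line, Phys. Lett. {\bf B333}, 83 (1994).

\bibitem{Kim1} J.~D.~Kim, Boundary reflection matrix for A-D-E affine Toda field theory, J. Phys. {\bf A29}, 2163 (1996).

\bibitem{Kim2} J.~D.~Kim, Boundary reflection matrices for nonsimply laced affine Toda field theories, Phys. Rev. {\bf D53}, 4441 (1996).

\bibitem{Gand} G.~M.~Gandenberger, On $a_2^{(1)}$ reflection matrices and affine Toda theories, Nucl. Phys. {\bf B542}, 659 (1999).

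\bibitem{KY} J.~D.~Kim and Y.~Yoon, Root systems and boundary bootstrap, hep-th/9603111.

\bibitem{Fateev} V.~A.~Fateev, Normalization factors, reflection amplitudes and integrable systems, hep-th/0103014.

\bibitem{FO1} V.~A.~Fateev and E.~Onofri, Boundary one-point functions, scattering theory and vacuum solutions in integrable systems, Nucl. Phys. {\bf B634}, 546 (2002).

\bibitem{FO2} V.~A.~Fateev and E.~Onofri, Boundary one-point functions, scattering, and background vacuum solutions in Toda theories, Int. J. Mod. Phys. {\bf A18}, 879 (2003), hep-th/0207152.

\bibitem{DLRT} P.~Dorey, A.~Lishman, C.~Rim and R.~Tateo, Reflection factors and exact $g$-functions for purely elastic scattering theories, Nucl. Phys. {\bf B744}, 239 (2006), hep-th/0512337.

\bibitem{CF} O.~Castro-Alvaredo and A.~Fring, Universal boundary reflection amplitudes, Nucl. Phys. {\bf B682}, 551 (2004), hep-th/0308004.

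\bibitem{FM} R.~Fujita and K.~Murakami, Deformed Cartan matrices and generalized preprojective algebras I: Finite type, arXiv:2109.07985.

\bibitem{YZ} C.~A.~S.~Young and R.~Zegers, Dorey's rule and the $q$-characters of simply-laced quantum affine algebras, Commun. Math. Phys. {\bf 302}, 789 (2011).

\bibitem{KimCho} J.~D.~Kim and H.~S.~Cho, Boundary reflection matrix for $D_4^{(1)}$ affine Toda field theory, hep-th/9505138.

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, Quivers with relations for symmetrizable Cartan matrices I: Foundations, Invent. Math. {\bf 209}, 61 (2017).

\end{thebibliography}
\end{document}
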